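\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\caA}{\mathcal{A}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Amp}{\mathbf{Amp}}
\newcommand{\DHR}{\mathbf{DHR}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\inv}{\mathrm{inv}}
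\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{A short derivation of the anyon category of\\ non-abelian quantum double models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bols, Hamdan, Naaijkens and Vadnerkar showed that, under Haag duality, the finite anyon sectors of Kitaev's quantum double model form a braided $\rm C^*$-tensor category equivalent to $\Rep_f\caD(G)$. Their proof relies on a separate classification of the irreducible sectors. We give a short, self-contained proof which includes that classification. Ribbon operators make $\Rep_f\caD(G)$ act on the representations of the observable algebra, and Frobenius reciprocity for this action reduces the computation of intertwiners to the uniqueness of the ground state. The argument also shows that every sector, finite or not, is a direct sum of irreducible ones.
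\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The anyons of Kitaev's model~\cite{Kit03} for a finite group $G$ are labelled by representations of the quantum double $\caD(G)$. On the infinite plane, Doplicher--Haag--Roberts (DHR) theory gives this statement a precise meaning. Let $\pi_0$ be the ground state representation of the quasi-local algebra $\caA$. An anyon sector is a class of representations $\pi$ such that
\[
  \pi|_{\caA_{\Lambda^c}}\cong\pi_0|_{\caA_{\Lambda^c}}\qquad\text{for every cone }\Lambda .
\]
If Haag duality holds, sectors can be fused and braided~\cite{Naa11,Oga22}. The resulting category was studied for abelian $G$ in~\cite{Naa11,FN15}, and determined for all $G$ by Bols, Hamdan, Naaijkens and Vadnerkar~\cite{BHNV}.

\begin{theorem*}[Informal]
Under Haag duality, the finite anyon sectors of the quantum double model form a braided $\rm C^*$-tensor category equivalent to $\Rep_f\caD(G)$.
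\end{theorem*}

The proof in~\cite{BHNV} computes the fusion and braiding of the ribbon amplimorphisms of~\cite{Naa15}. That these are irreducible, inequivalent and exhaustive is imported from Bols and Vadnerkar~\cite{BV25}, who construct a family of states for each irreducible representation of $\caD(G)$, prove them pure by analysing gauge configurations and boundary conditions, and match them with the amplimorphisms. Bols and Kj\ae r have since proved the analogous theorem for Levin--Wen models using skein modules and tube algebras~\cite{BK1,BK2}, and Kato and Ogata have related sectors and their fusion spaces to the entanglement bootstrap~\cite{KO26}.

In this paper we prove the theorem, classification included, without analysing any anyon state. The idea is to apply the ribbon amplimorphisms to \emph{arbitrary} representations of $\caA$. This defines an action $\pi\mapsto\pi\lhd V$ of $\Rep_f\caD(G)$. Since $V$ has a dual $\bar V$, Frobenius reciprocity gives
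\[
  \Hom(\pi_0\lhd V,\pi)\cong\Hom(\pi_0,\pi\lhd\bar V).
\]
The right hand side is just the space of frustration free vectors of $\pi\lhd\bar V$, and it can be read off from the Hamiltonian. Irreducibility, inequivalence and completeness all come from this formula. Two further shortcuts remove most of the ribbon calculus. Charge transporters are taken to be weak limit points, which are unitary because they are unitary on a finite dimensional cyclic subspace; so we need neither a convergence proof nor deformation invariance of ribbon operators. The braiding is then obtained from a commutation relation on a single edge. As a by-product we find that every non-finite sector is a direct sum of finite ones, which was left open in~\cite[Sect.~2.3]{BHNV}.

Several ingredients are taken from earlier work. Ribbon operators and their commutation relations are due to Kitaev~\cite{Kit03}, and the associated amplimorphisms to Naaijkens~\cite{Naa15}, following~\cite{SV93}. Their compatibility with tensor products and the use of bridges between ribbons are from~\cite{BHNV}, and transporters appear as weak limits already in~\cite{Naa11}. The plan of finding a vector with finitely many excitations and sweeping them onto one site is that of~\cite{BV25}. For abelian $G$, reducing charged states to the frustration free one is a theme of~\cite{CNN18}. Lemma~\ref{lem:ground} is a variant of the gauge fixing proof of local indistinguishability~\cite{Cui20}, and Lemma~\ref{lem:hop} expresses the familiar physical picture of a defect being moved by local unitaries. We reprove what we use. Besides the existence of the ground state and textbook facts about factors, the only result we quote is the automatic normality theorem stated in Section~\ref{sec:structure}.

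Section~\ref{sec:setup} states the theorem, and Section~\ref{sec:structure} recalls the standard construction of the tensor product and braiding. Section~\ref{sec:vectors} contains three lemmas on vectors with few excitations. We construct the amplimorphisms in Section~\ref{sec:ribbons}, classify the sectors in Section~\ref{sec:simple}, and compute the braiding and conclude in Section~\ref{sec:equivalence}. Our conventions for $\caD(G)$ are in Appendix~\ref{app:double}.

\section{Setup and main result}\label{sec:setup}

\subsection{The model and its ground state}

Fix a finite group $G\neq\{1\}$.\footnote{Non-triviality is implicit in~\cite{BHNV}, where the cone algebras are properly infinite.} Each edge of the triangular lattice carries a copy of $\C[G]$. We write $\caA_X$ for the quasi-local algebra of the edges with midpoint in $X\subset\mathbb R^2$, and $\caA=\caA_{\mathbb R^2}$. Basis vectors are labelled by \emph{configurations} $x$, which assign $x_e\in G$ to each oriented edge $e$, with $x_{\bar e}=x_e^{-1}$ for the reversed edge. Let $T_e^g$ be the projector onto $x_e=g$, and let $L_e^g$ be the unitary which replaces $x_e$ by $gx_e$.

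A \emph{site} $s=(v,f)$ consists of a face $f$ and one of its vertices $v$. Its flux $x_s$ is the product of the $x_e$ along the counterclockwise boundary of $f$, starting at $v$. Let $B_s^h$ be the projector onto $x_s=h$, and put
\[
  A_v^g=\prod_{e\text{ leaving }v}L_e^g,\qquad A_v=\frac1{|G|}\sum_{g\in G}A_v^g,\qquad B_f=B_s^1 .
\]
Products of the $A_v^g$ are called gauge transformations, and $f$ is \emph{flat} if $x_s=1$. The $A_v$ and $B_f$ are commuting projectors, which we call the \emph{constraints}.

The frustration free ground state $\omega_0$ is the state which equals $1$ on all constraints. It is unique, as Lemma~\ref{lem:ground} will show again, and hence pure. Let $(\pi_0,\caH_0,\Omega)$ be its GNS triple. We identify $\caA$ with $\pi_0(\caA)$. Note that for local $a$, the vector $a\Omega$ is fixed by all but finitely many constraints.

\subsection{Cones and Haag duality}

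A cone is an open or closed sector of the plane, with any apex and with opening angle in $(0,2\pi)$. Its von Neumann algebra is $\caR(\Lambda)=\caA_\Lambda''$.

\begin{assumption}[Haag duality]\label{ass:haag}
$\caR(\Lambda^c)'=\caR(\Lambda)$ for all cones $\Lambda$.
\end{assumption}

We keep this as a standing hypothesis, as in~\cite{BHNV}; see~\cite{FN15,OPR25} for proofs of Haag duality in quantum double models. Fix a direction $\hat f$. A cone is \emph{allowed} if its closed arc of directions does not contain $\hat f$. The allowed cones form a directed set, and every cone contains an allowed one. The \emph{allowed algebra} $\caB\supset\caA$ is the norm closure of the union of the $\caR(\Lambda)$ with $\Lambda$ allowed.

\subsection{Amplimorphisms and endomorphisms}

An \emph{amplimorphism} is a $*$-homomorphism $\chi:\caB\to\caB\otimes\End(K)$, not necessarily unital, where $K$ is a finite dimensional Hilbert space. Choosing a basis identifies the target with $M_n(\caB)$. The space $(\chi|\chi')$ of \emph{intertwiners} consists of the bounded operators $T:\caH_0\otimes K'\to\caH_0\otimes K$ with
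\[
  T\chi'(O)=\chi(O)T\quad(O\in\caB),\qquad \chi(\1)T=T=T\chi'(\1).
\]
An intertwiner $U$ is an \emph{equivalence} if $U^*U=\chi'(\1)$ and $UU^*=\chi(\1)$. We call $\chi$ \emph{localized} in $\Lambda$ if $\chi(a)=\chi(\1)(a\otimes\1)$ for all $a\in\caA_{\Lambda^c}$, and \emph{transportable} if for each cone it is equivalent to an amplimorphism localized there. It is \emph{finite} if $\dim(\chi|\chi)<\infty$.

\begin{definition}
$\Amp$ is the $\rm C^*$-category of transportable amplimorphisms localized in allowed cones, with intertwiners as morphisms. $\DHR$ is its full subcategory of unital endomorphisms of $\caB$. The full subcategories of finite objects are denoted by $\Amp_f$ and $\DHR_f$.
\end{definition}

Zero objects are omitted throughout. We often drop identity factors and let each operator act on its own tensor factors.

\subsection{Main result}

A unitary representation of $\caD(G)$, or \emph{module}, is a Hilbert space $V=\bigoplus_{h\in G}V_h$ with a unitary representation $u$ of $G$ such that $u_gV_h=V_{ghg^{-1}}$. We write $p_h$ for the projector onto $V_h$. The finite dimensional modules form the braided $\rm C^*$-tensor category $\Rep_f\caD(G)$; see Appendix~\ref{app:double}.

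\begin{theorem}[{\cite[Sect.~2.4]{BHNV}}]\label{thm:main}
Under Assumption~\ref{ass:haag}, the tensor product and braiding of Section~\ref{sec:structure} make $\Amp_f$ and $\DHR_f$ into braided $\rm C^*$-tensor categories. As such, both are equivalent to $\Rep_f\caD(G)$.
\end{theorem}

\section{Braided \texorpdfstring{$\rm C^*$}{C*}-tensor structure of \texorpdfstring{$\Amp$}{Amp} and \texorpdfstring{$\DHR$}{DHR}}\label{sec:structure}

This section is standard DHR theory~\cite{SV93,Naa11,Oga22}, included for completeness. We use the following \emph{automatic normality theorem}~\cite[Thm.~V.5.1]{Tak79}: every representation of a $\sigma$-finite properly infinite von Neumann algebra on a separable Hilbert space is normal.

\begin{lemma}\label{lem:standard}
Let $\Lambda$ be an allowed cone.
\begin{enumerate}[label=(\roman*)]
\item $\caR(\Lambda)$ is an infinite factor.
\item Every amplimorphism is normal on $\caR(\Lambda)$.
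\item If $\chi,\chi'$ are localized in $\Lambda$, then the matrix entries of any $T\in(\chi|\chi')$, and of $\chi(O)$ for $O\in\caR(\Lambda)$, lie in $\caR(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The centre commutes with $\caA_\Lambda$ and $\caA_{\Lambda^c}$, so it is trivial. Take face constraints $B_1,B_2,\dots$ with disjoint supports in $\Lambda$. The projectors $\prod_{k\geq n}B_k$ increase to $\1$, since they eventually fix each $a\Omega$ with $a$ local. A normal tracial state would restrict to the product trace on $\caA_\Lambda$, for which $B_k$ has trace $1/|G|$. It would vanish on all these projectors, which is impossible.

(ii) This follows from (i) and automatic normality, as $\caH_0$ is separable.

(iii) For $a\in\caA_{\Lambda^c}$ we have $\chi(a)=\chi(\1)a=a\chi(\1)$, and likewise for $\chi'$. So $T$ and $\chi(O)$ commute with $a$, and Haag duality applies.
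\end{proof}

Write $\pi_\chi$ for the representation $\chi|_\caA$ on the range of $\chi(\1)$. By (ii), amplimorphisms are determined by their restrictions to $\caA$, and
\begin{equation}\label{eq:restrict}
  (\chi|\chi')=\Hom(\pi_{\chi'},\pi_\chi).
\end{equation}

The tensor product on $\Amp$ is
\[
  \chi\times\psi=(\chi\otimes\id)\circ\psi,\qquad T\times S=T\,\chi'(S)\quad\text{for }T\in(\chi|\chi'),\ S\in(\psi|\psi').
\]
Here $\chi'$ is applied to the entries of $S$, which lie in $\caB$ by (iii). A product is localized in any cone in which both factors are, and it is transportable because products of equivalences are equivalences. So $\Amp$ is strictly monoidal, with the simple object $\id_\caB$ as unit.

Call $(\Lambda_1,\Lambda_2)$ an \emph{ordered pair} if these are disjoint allowed cones and $\Lambda_1$ lies counterclockwise from $\Lambda_2$ on the circle of directions cut at $\hat f$. Given $\chi,\psi\in\Amp$, choose equivalences $U_1\in(\chi_1|\chi)$ and $U_2\in(\psi_2|\psi)$ with $\chi_1$ localized in $\Lambda_1$ and $\psi_2$ in $\Lambda_2$. The braiding is
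\begin{equation}\label{eq:braiding}
  \ep(\chi,\psi)=(U_2^*\times U_1^*)\,P\,(U_1\times U_2),
\end{equation}
where $P$ flips the two finite dimensional tensor factors.

\begin{lemma}\label{lem:natural}
$\ep(\chi,\psi)$ is an equivalence in $(\psi\times\chi|\chi\times\psi)$. It is independent of the choices and natural in $\chi$ and $\psi$.
\end{lemma}

\begin{proof}
Suppress $P$. By normality, $\chi_1(O)=\chi_1(\1)O$ on $\caR(\Lambda_2)$ and $\psi_2(O)=\psi_2(\1)O$ on $\caR(\Lambda_1)$. Let $a$ be supported on one edge. By Lemma~\ref{lem:standard}(iii), both $\chi_1\times\psi_2$ and $\psi_2\times\chi_1$ send $a$ to $\chi_1(a)\psi_2(\1)$, to $\chi_1(\1)\psi_2(a)$, or to $\chi_1(\1)\psi_2(\1)a$, according as the edge lies in $\Lambda_1$, in $\Lambda_2$, or in neither. Hence the two products agree, which proves the first claim.

If $T$ and $S$ are intertwiners between amplimorphisms localized in $\Lambda_1$ and in $\Lambda_2$ respectively, the same facts give $T\times S=TS=ST=S\times T$. This proves naturality, and independence of $U_1,U_2$, for a fixed ordered pair. So $\ep$ does not change when the cones are shrunk or enlarged, and any two ordered pairs are related by finitely many such moves.
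\end{proof}

The hexagon identities, direct sums and subobjects for $\Amp_f$ and $\DHR_f$ will come out of the equivalence with $\Rep_f\caD(G)$.

\begin{remark}
Reversing the orientation of the plane reverses the braiding. The constraints do not depend on the orientation, and our proof works for either choice. Theorem~\ref{thm:main} is therefore insensitive to the convention for left and right in~\eqref{eq:braiding}, and to reversing the braiding of $\Rep_f\caD(G)$.
\end{remark}

\section{Vectors with few excitations}\label{sec:vectors}

Fix a site $s_0=(v_0,f_0)$, and let $\pi$ be a unital representation of $\caA$. A vector $\xi$ \emph{satisfies} a constraint $C$ if $\pi(C)\xi=\xi$, and it is a \emph{ground vector} if it satisfies all constraints. A vector satisfying $A_v$ is fixed by every $A_v^g$.

\begin{definition}
$\Phi(\pi)$ is the space of vectors which satisfy all constraints except possibly $A_{v_0}$ and $B_{f_0}$. We call $\pi$ \emph{finitely excited} if the vectors satisfying all but finitely many constraints are dense.
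\end{definition}

The operators $A_{v_0}^g$ and $B_{s_0}^h$ commute with the constraints defining $\Phi(\pi)$, and $A_{v_0}^gB_{s_0}^h=B_{s_0}^{ghg^{-1}}A_{v_0}^g$. So $\Phi(\pi)$ is a module, with $u_g=\pi(A_{v_0}^g)$ and $p_h=\pi(B_{s_0}^h)$. The representation $\pi_0$ is finitely excited, and this property passes to subrepresentations by orthogonal projection.

\begin{lemma}\label{lem:ground}
We have $\Phi(\pi_0)=\C\Omega$. For any $\pi$, the map $T\mapsto T\Omega$ is a bijection from $\Hom(\pi_0,\pi)$ onto the ground vectors of $\pi$.
\end{lemma}

\begin{proof}
We show that for a ground vector $\xi$, for $\eta\in\Phi(\pi)$, and for local $a$,
\begin{equation}\label{eq:ltqo}
  \langle\eta,\pi(a)\xi\rangle=\omega_0(a)\langle\eta,\xi\rangle .
\end{equation}
The first claim follows by taking $\xi=\Omega$ and $\eta\perp\Omega$. The second follows by taking $\eta=\xi$, which shows that $a\Omega\mapsto\pi(a)\xi$ is a multiple of an isometry.

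Take a lattice hexagon $D$ whose interior contains $f_0$ and the support of $a$. Any two flat configurations $x,y$ on $D$ are related by a gauge transformation which is trivial at a prescribed vertex $o$. Indeed, act at $v$ by $y_\ell^{-1}x_\ell$, where $x_\ell,y_\ell$ are the products along any edge path $\ell$ in $D$ from $o$ to $v$. If $o\in\partial D$ and $x=y$ on $\partial D$, this transformation is trivial on all of $\partial D$.

The operator $a$ is a linear combination of matrix units $|y\rangle\langle x|$, where $x,y$ are configurations on $D$ that agree on $\partial D$. Such a matrix unit contributes to the left side of~\eqref{eq:ltqo} only if $x$ is flat and $y$ is flat away from $f_0$. In that case the product of $y$ around $\partial D$ is trivial, since that of $x$ is. This product is conjugate to $y_{s_0}$, so $y$ is flat too. Hence $|y\rangle\langle x|=|y\rangle\langle y|\,U$ for a gauge transformation $U$ at the interior vertices, and $U$ fixes $\xi$.

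Gauge transformations which are trivial at $v_0$ fix both $\xi$ and $\eta$. So $\langle\eta,\pi(|y\rangle\langle y|)\xi\rangle$ has the same value for all flat $y$. These values sum to $\langle\eta,\xi\rangle$, so each equals $\langle\eta,\xi\rangle/N$, where $N$ is the number of flat configurations on $D$. This proves~\eqref{eq:ltqo} with some coefficient depending only on $a$. Taking $\xi=\eta=\Omega$ shows that the coefficient is $\omega_0(a)$.
\end{proof}

\begin{lemma}\label{lem:sweep}
If $\pi$ is finitely excited, then the subspace $\Phi(\pi)$ is cyclic for $\pi$.
\end{lemma}

\begin{proof}
The orthogonal complement of $\pi(\caA)\Phi(\pi)$ is a finitely excited subrepresentation on which $\Phi$ vanishes. So it suffices to show that $\Phi(\pi)\neq0$ whenever $\pi\neq0$. We drop $\pi$ from the notation and start with a vector $\xi\neq0$ that violates finitely many constraints.

Suppose $\xi$ violates $B_f$ with $f\neq f_0$. Let $e$ separate $f$ from a face $f'$ which is closer to $f_0$ in the dual graph. Exactly one value of $x_e$ makes $f$ flat, so $\sum_g(L_e^g)^*B_fL_e^g=\1$. Hence $B_fL_e^g\xi\neq0$ for some $g$. This vector satisfies $B_f$, and the only constraints it can newly violate are $B_{f'}$ and the $A_v$ with $v\in e$. The sum of the distances from the violated faces to $f_0$ has decreased. After finitely many steps, no face other than $f_0$ is violated.

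Now suppose $\xi$ violates $A_v$ with $v\neq v_0$. Let $e$ join $v$ to a vertex $v'$ closer to $v_0$. Since $\sum_gT_e^gA_vT_e^g=\1/|G|$, some $A_vT_e^g\xi$ is non-zero. It satisfies $A_v$ and can newly violate only $A_{v'}$. After finitely many steps we reach a non-zero vector in $\Phi(\pi)$.
\end{proof}

\begin{lemma}\label{lem:finitely excited}
For every $\chi\in\Amp$, the representation $\pi_\chi$ is finitely excited.
\end{lemma}

\begin{proof}
Choose overlapping half-planes $\Lambda_+,\Lambda_-$ such that each constraint is supported in one of them. Enumerate the constraints supported in $\Lambda_\pm$ as $C_1^\pm,C_2^\pm,\dots$, and put $Q_n^\pm(\pi)=\prod_{k\geq n}\pi(C_k^\pm)$. We have $Q_n^\pm(\pi_0)\uparrow\1$. Transporting $\chi$ to the cone $\Lambda_\pm^c$ shows that, on $\caA_{\Lambda_\pm}$, the representation $\pi_\chi$ is contained in a multiple of $\pi_0$. Hence $Q_n^\pm(\pi_\chi)\uparrow\1$ as well. The projectors $Q_n^+(\pi_\chi)Q_n^-(\pi_\chi)$ therefore increase to $\1$, and vectors in their ranges satisfy all but finitely many constraints.
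\end{proof}

\section{Amplimorphisms from ribbon operators}\label{sec:ribbons}

From now on $V$ and $W$ are finite dimensional modules.

\subsection{Moving a defect}

For a site $s=(v,f)$, define the \emph{constraints with a defect at $s$} in $\caA\otimes\End(V)$ by
\[
  A_v[s]=\frac1{|G|}\sum_gA_v^g\otimes u_g,\qquad B_f[s]=\sum_hB_s^{h^{-1}}\otimes p_h,
\]
and $C[s]=C\otimes\1$ for every other constraint $C$. There are two kinds of \emph{steps} $\tau$ from $s$ to a neighbouring site $s'$. Each uses one edge $e$ and comes with a unitary $F_\tau=F_\tau^V\in\caA\otimes\End(V)$ supported on $e$.
\begin{itemize}
\item A \emph{direct step} goes from $(v,f)$ to $(v',f)$ along $e=(v,v')$. We put $F_\tau=\sum_gT_e^g\otimes u_g$.
\item A \emph{counterclockwise dual step} goes from $(v,f)$ to $(v,f')$ across an edge $e$ leaving $v$, with $f$ on the right of $e$ and $f'$ on its left. We put $F_\tau=\sum_hL_e^h\otimes p_h$. The reverse, clockwise, dual step is assigned $F_\tau^*$.
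\end{itemize}

\begin{lemma}\label{lem:hop}
If $\tau$ is a step from $s$ to $s'$, then $F_\tau\,C[s']\,F_\tau^*=C[s]$ for every constraint $C$.
\end{lemma}

\begin{proof}
For a direct step, $F_\tau$ maps $|x\rangle\otimes w$ to $|x\rangle\otimes u_{x_e}w$. Since $A_v^g$ replaces $x_e$ by $gx_e$ and $A_{v'}^g$ replaces it by $x_eg^{-1}$,
\[
  F_\tau(A_v^g\otimes\1)=(A_v^g\otimes u_g)F_\tau,\qquad F_\tau(A_{v'}^g\otimes u_g)=(A_{v'}^g\otimes\1)F_\tau .
\]
If $w$ has degree $h$, then $u_{x_e}w$ has degree $h'=x_ehx_e^{-1}$. Also $x_s=x_ex_{s'}x_e^{-1}$. So $x_{s'}h=1$ if and only if $x_sh'=1$, which is the claim for $B_f$.

For a counterclockwise dual step and $w\in V_h$, the unitary $F_\tau$ maps $|x\rangle\otimes w$ to $|y\rangle\otimes w$, where $y_e=hx_e$. The boundary of $f'$ based at $v$ begins with $e$, and that of $f$ ends with $\bar e$. Hence $y_{s'}=hx_{s'}$ and $y_s=x_sh^{-1}$. So $x_{s'}h=1$ if and only if $y_{s'}=1$, and $x_s=1$ if and only if $y_sh=1$. These are the claims for $B_{f'}$ and $B_f$. Conjugation by $A_v^g\otimes u_g$ replaces $h$ by $ghg^{-1}$ in each term of $F_\tau$, so $F_\tau$ commutes with $A_v[s]=A_v[s']$.

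In both cases the remaining constraints commute with $F_\tau$. The clockwise case follows by inverting $F_\tau$.
\end{proof}

A \emph{path} is any sequence of consecutive steps. An infinite path must use each edge only finitely often. A path lies in a cone if the edges it uses do, and every cone contains infinite paths. For a finite path $\gamma=\tau_1\cdots\tau_n$ put $F_\gamma=F_{\tau_1}\cdots F_{\tau_n}$. For an infinite path $\gamma$, with initial segments $\gamma_n$ of lengths tending to infinity, put
\[
  \mu_\gamma^V(a)=\lim_nF_{\gamma_n}(a\otimes\1)F_{\gamma_n}^* .
\]
The sequence is eventually constant for local $a$. So $\mu_\gamma^V:\caA\to\caA\otimes\End(V)$ is a unital $*$-homomorphism, and $\mu_\gamma^V(a)=a\otimes\1$ if $a$ is supported away from $\gamma$. For a representation $\pi$ of $\caA$ we define
\[
  \pi\lhd_\gamma V=(\pi\otimes\id)\circ\mu_\gamma^V .
\]

Suppose $\gamma$ starts at $s_0$. Its $n$-th site tends to infinity, so Lemma~\ref{lem:hop} gives $\mu_\gamma^V(C)=C[s_0]$ for every constraint $C$. Only $A_{v_0}$ and $B_{f_0}$ are changed. Hence $\pi\lhd_\gamma V$ is finitely excited if $\pi$ is, and
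\begin{equation}\label{eq:Phi}
  \Phi(\pi\lhd_\gamma V)=\Phi(\pi)\otimes V
\end{equation}
as vector spaces. On the tensor product of modules $\Phi(\pi)\otimes V$, the constraints $A_{v_0}[s_0]$ and $B_{f_0}[s_0]$ project onto the $G$-fixed vectors and the vectors of degree $1$ respectively. We call vectors with both properties \emph{invariant}. Lemma~\ref{lem:ground} now yields
\begin{equation}\label{eq:ground}
  \Hom(\pi_0,\pi\lhd_\gamma V)\cong(\Phi(\pi)\otimes V)^{\inv}.
\end{equation}

\subsection{Transportability}

Let $\gamma,\gamma'$ be infinite paths. A \emph{bridge} is a sequence of finite paths $\beta_n$, from the end of $\gamma_n$ to the end of $\gamma'_n$, such that each edge is used by only finitely many $\beta_n$. Bridges exist, because the sites outside a large hexagon can be joined by paths outside it.

\begin{lemma}\label{lem:transport}
Every weak limit point $M$ of the unitaries $M_n=F_{\gamma_n}F_{\beta_n}F_{\gamma'_n}^*$ on $\caH_0\otimes V$ is a unitary intertwiner from $\pi_0\lhd_{\gamma'}V$ to $\pi_0\lhd_\gamma V$.
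\end{lemma}

\begin{proof}
For local $a$ we have $M_n\mu_{\gamma'}^V(a)=\mu_\gamma^V(a)M_n$ for large $n$, so $M$ is an intertwiner. Prefixing finite paths to $\gamma$ and $\gamma'$ multiplies $M_n$ on either side by fixed unitaries, so we may assume that both start at $s_0$. By Lemma~\ref{lem:hop}, $M_n$ then commutes with every $C[s_0]$. So $M_n$ and $M_n^*$ preserve the space~\eqref{eq:Phi}, which is $\Omega\otimes V$ by Lemma~\ref{lem:ground}. This space is finite dimensional, so $M$ and $M^*$ restrict to mutually inverse unitaries on it. The self-intertwiners $M^*M$ and $MM^*$ thus fix $\Omega\otimes V$ pointwise. By Lemma~\ref{lem:sweep} this subspace is cyclic for both representations, so $M^*M=MM^*=\1$.
\end{proof}

\begin{proposition}\label{prop:extension}
If $\gamma$ lies in an allowed cone, then $\mu_\gamma^V$ extends to a unital object $\chi_\gamma^V$ of $\Amp$ localized in that cone.
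\end{proposition}

\begin{proof}
Let $\Lambda$ be any allowed cone containing $\gamma$, and take $\gamma'$ in $\Lambda^c$. Limit points exist by weak compactness, so Lemma~\ref{lem:transport} gives a unitary $M$ with $\mu_\gamma^V(a)=M(a\otimes\1)M^*$ for $a\in\caA_\Lambda$. Hence $\mu_\gamma^V:\caA_\Lambda\to\caA_\Lambda\otimes\End(V)$ has a unique normal extension $\caR(\Lambda)\to\caR(\Lambda)\otimes\End(V)$. These extensions are compatible and define an amplimorphism $\chi_\gamma^V$ of $\caB$. By Lemma~\ref{lem:transport} and~\eqref{eq:restrict}, it is equivalent to $\chi_{\gamma'}^V$ for every path $\gamma'$ in an allowed cone. So it is transportable.
\end{proof}

\subsection{Tensor products on a fixed ribbon}

Choose positively oriented coordinates in which $v_k=(k,0)$ are consecutive vertices and $\hat f$ points strictly into the lower half-plane. Let $e_k=(v_k,v_{k+1})$, let $f_k$ be the face below $e_k$, and put $s_k=(v_k,f_k)$. This specifies our site $s_0$. We go from $s_k$ to $s_{k+1}$ by the direct step along $e_k$, followed by two counterclockwise dual steps around $v_{k+1}$. Let $\rho$ be the resulting infinite path from $s_0$, and $\rho_n$ its segment from $s_0$ to $s_n$. It uses only edges on or just below the axis, each at most once. We abbreviate $\chi^V=\chi_\rho^V$, $\lhd=\lhd_\rho$ and $\pi_V=\pi_0\lhd V$.

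\begin{lemma}\label{lem:monoidal}
For every module map $t:V\to W$ we have $(\1\otimes t)F_{\rho_n}^V=F_{\rho_n}^W(\1\otimes t)$. Moreover, $F_{\rho_n}^VF_{\rho_n}^W=F_{\rho_n}^{V\otimes W}$ on $\caH_0\otimes V\otimes W$. Consequently $\1\otimes t\in\Hom(\pi\lhd V,\pi\lhd W)$, and
\[
  (\pi\lhd V)\lhd W=\pi\lhd(V\otimes W),\qquad \pi\lhd\C=\pi,\qquad \chi^V\times\chi^W=\chi^{V\otimes W}.
\]
\end{lemma}

\begin{proof}
The first identity holds because $t$ intertwines the $u_g$ and the $p_h$. For a single step of $\rho$, the second follows from $T_e^gT_e^{g'}=\delta_{g,g'}T_e^g$ or from $L_e^hL_e^k=L_e^{hk}$. Different steps $\tau,\tau'$ of $\rho$ use different edges, so $F_\tau^V$ commutes with $F_{\tau'}^W$, and the identity extends to $\rho_n$. It gives $(\mu_\rho^V\otimes\id)\circ\mu_\rho^W=\mu_\rho^{V\otimes W}$ on local observables. For the trivial module, all $F_\tau$ equal $\1$. The consequences follow.
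\end{proof}

\section{Simple objects of \texorpdfstring{$\Amp$}{Amp}}\label{sec:simple}

\begin{proposition}\label{prop:classification}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The map $t\mapsto\1\otimes t$ is a bijection from $\Hom(V,W)$ onto $\Hom(\pi_V,\pi_W)$.
\item Every finitely excited representation is a direct sum of representations $\pi_V$ with $V$ irreducible.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $r:\C\to V\otimes\bar V$ and $r':\C\to\bar V\otimes V$ be the duality maps of Appendix~\ref{app:double}, and let $\pi$ be any representation. By Lemma~\ref{lem:monoidal}, the formulas
\[
  T\mapsto(T\otimes\1_{\bar V})(\1\otimes r),\qquad S\mapsto(\1\otimes r'^*)(S\otimes\1_V)
\]
define maps between $\Hom(\pi_V,\pi)$ and $\Hom(\pi_0,\pi\lhd\bar V)$. They are mutually inverse by~\eqref{eq:zigzag}. Thus
\begin{equation}\label{eq:frobenius}
  \Hom(\pi_V,\pi)\cong\Hom(\pi_0,\pi\lhd\bar V).
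\end{equation}

(i) Take $\pi=\pi_W$. Since $\Phi(\pi_0)=\C\Omega$ is the trivial module, \eqref{eq:frobenius} and~\eqref{eq:ground} give
\[
  \Hom(\pi_V,\pi_W)\cong\Hom\big(\pi_0,\pi_0\lhd(W\otimes\bar V)\big)\cong(W\otimes\bar V)^{\inv}\cong\Hom(V,W).
\]
So the injective linear map $t\mapsto\1\otimes t$ is onto, by dimension. In particular, $\pi_V$ is irreducible if $V$ is.

(ii) Let $\pi\neq0$ be finitely excited. By Lemma~\ref{lem:sweep} the module $\Phi(\pi)$ is non-zero. As $\caD(G)$ is finite dimensional, it contains an irreducible finite dimensional submodule $V$. By~\eqref{eq:frobenius} and~\eqref{eq:ground},
\[
  \Hom(\pi_V,\pi)\cong(\Phi(\pi)\otimes\bar V)^{\inv}\cong\Hom(V,\Phi(\pi))\neq0 .
\]
So $\pi$ contains a copy of the irreducible representation $\pi_V$. Now take a maximal orthogonal family of subrepresentations of this form. Its orthogonal complement is finitely excited and contains no further one, so it is zero.
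\end{proof}

\begin{corollary}\label{cor:sum}
Every $\chi\in\Amp$ is a countable direct sum of simple objects: there are irreducible modules $V^{(i)}$ and $T_i\in(\chi|\chi^{V^{(i)}})$ with $T_i^*T_i=\1$ and $\sum_iT_iT_i^*=\chi(\1)$ strongly. If $\chi$ is finite, it is equivalent to $\chi^V$ for some $V\in\Rep_f\caD(G)$.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:finitely excited}, Proposition~\ref{prop:classification}(ii) and~\eqref{eq:restrict}. The sum is countable since $\caH_0$ is separable. The $T_iT_i^*$ are orthogonal projectors in $(\chi|\chi)$, so for finite $\chi$ there are finitely many, and we take $V=\bigoplus_iV^{(i)}$.
\end{proof}

\section{Equivalence of \texorpdfstring{$\Rep_f\caD(G)$}{Rep D(G)}, \texorpdfstring{$\Amp_f$}{Ampf}, and \texorpdfstring{$\DHR_f$}{DHRf}}\label{sec:equivalence}

\subsection{The braiding}

\begin{lemma}\label{lem:braiding}
$\ep(\chi^V,\chi^W)=\1\otimes c_{V,W}$, where $c$ is the braiding of $\Rep_f\caD(G)$.
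\end{lemma}

\begin{proof}
We identify $V\otimes W$ with $W\otimes V$ by the flip. Then $c_{V,W}$ becomes $R=\sum_hp_h^V\otimes u_h^W$. Since $c_{V,W}$ is a module map, Lemma~\ref{lem:monoidal} gives
\begin{equation}\label{eq:RFF}
  F_{\rho_n}^WF_{\rho_n}^V\,R=R\,F_{\rho_n}^VF_{\rho_n}^W .
\end{equation}
Two steps starting at $s_n$ use the edge $e_n$: the direct step $\delta$ along it, which is the next step of $\rho$, and the counterclockwise dual step $\tau$ across it. They satisfy
\begin{equation}\label{eq:branch}
  F_\delta^WF_\tau^V(F_\delta^W)^*=R\,F_\tau^V .
\end{equation}
Indeed, on $V_h$ the left side replaces $g=x_{e_n}$ by $hg$ and acts on $W$ by $u_{hg}u_g^{-1}=u_h$.

Let $\Lambda_2$ be a narrow horizontal cone containing $\rho$, and let $\Lambda_1$ be a narrow vertical cone in the open upper half-plane, disjoint from $\Lambda_2$. This is an ordered pair. Take an infinite path $\gamma$ in $\Lambda_1$. Choose a bridge from $\rho$ to $\gamma$ such that $\beta_n$ begins with $\tau$ and afterwards uses only edges with midpoint above the axis. The unitaries of Lemma~\ref{lem:transport} then have the form
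\[
  M_n=F_{\rho_n}^VF_\tau^VZ_n ,
\]
where $Z_n$ acts only on $V$ and on edges above the axis. A weak limit point $M$ is an equivalence in $(\chi^V|\chi_\gamma^V)$. Taking $U_1=M^*$ and $U_2=\1$ in~\eqref{eq:braiding} gives
\[
  \ep(\chi^V,\chi^W)=\chi^W(M)\,M^* .
\]
The last edge of $\rho$ on which $M_n$ acts is $e_n$. Therefore
\begin{align*}
  \chi^W(M_n)
  &=F_{\rho_n}^WF_\delta^W\;F_{\rho_n}^VF_\tau^VZ_n\;(F_\delta^W)^*(F_{\rho_n}^W)^*\\
  &=F_{\rho_n}^WF_{\rho_n}^V\,R\,F_\tau^VZ_n\,(F_{\rho_n}^W)^*&&\text{by~\eqref{eq:branch}}\\
  &=R\,F_{\rho_n}^VF_{\rho_n}^W\,F_\tau^VZ_n\,(F_{\rho_n}^W)^*&&\text{by~\eqref{eq:RFF}}\\
  &=R\,M_n .
\end{align*}
In the second and fourth lines we commuted operators which act on different edges and different modules. All $M_n$ are supported in the half-plane above height $-1$. This is an allowed cone, so $\chi^W$ is normal on its algebra. Passing to the weak limit gives $\chi^W(M)=RM$, and hence $\ep(\chi^V,\chi^W)=R$.
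\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Consider the $*$-functor given by $V\mapsto\chi^V$ and $t\mapsto\1\otimes t$. By Proposition~\ref{prop:classification}(i) and~\eqref{eq:restrict}, it is fully faithful and takes values in $\Amp_f$. By Corollary~\ref{cor:sum}, every object of $\Amp_f$ is equivalent to one in its image. The functor is strictly monoidal, by Lemma~\ref{lem:monoidal} and the identity $(\1\otimes t)\times(\1\otimes t')=\1\otimes t\otimes t'$. It preserves the braiding by Lemma~\ref{lem:braiding}.

In particular, a product of two objects of $\Amp_f$ is equivalent to some $\chi^{V\otimes W}$, so it is finite. Direct sums and subobjects carry over from $\Rep_f\caD(G)$, and so do the hexagon identities, because $\ep$ is natural (Lemma~\ref{lem:natural}). Thus $\Amp_f$ is a braided $\rm C^*$-tensor category and our functor is an equivalence of such categories.

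The full subcategory $\DHR_f\subset\Amp_f$ contains the unit and is closed under $\times$. It remains to show that each $\chi^V$ is equivalent to one of its objects. Let $\Lambda$ be an allowed cone containing $\rho$, and put $d=\dim V$. Since $\caR(\Lambda)$ is an infinite factor, it contains isometries $S_1,\dots,S_d$ with $\sum_iS_iS_i^*=\1$. The row $S=(S_1,\dots,S_d)$ is a unitary from $\caH_0\otimes V$ to $\caH_0$. Then $S\chi^V(\,\cdot\,)S^*$ is a unital endomorphism of $\caB$, localized in $\Lambda$ and equivalent to $\chi^V$. It is therefore transportable and finite. So the inclusion $\DHR_f\subset\Amp_f$ is an equivalence of braided $\rm C^*$-tensor categories.
\end{proof}

\section{Conclusions}

The classification of sectors rests on three elementary properties of the model. The ground state is unique and its sector contains no isolated excitation (Lemma~\ref{lem:ground}), excitations can be swept onto one site (Lemma~\ref{lem:sweep}), and defects can be moved by unitaries on single edges (Lemma~\ref{lem:hop}). Given these, duality in $\Rep_f\caD(G)$ does the rest, and we never need the list of its irreducible objects. Haag duality enters only through Lemma~\ref{lem:standard}(iii), where it is needed to define fusion and braiding.

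The method requires the anyon category to act on $\caA$ by amplimorphisms. As discussed in~\cite{BK1}, this is impossible when some quantum dimensions are not integers, so the proof does not extend as it stands to general Levin--Wen models.

\appendix

\section{Representations of the quantum double}\label{app:double}

The quantum double $\caD(G)$ is the finite dimensional $\rm C^*$-algebra spanned by the products $p_hu_g$. Here the $p_h$ are orthogonal projectors with sum $1$, the $u_g$ form a unitary representation of $G$, and $u_gp_h=p_{ghg^{-1}}u_g$. Its unitary representations are the modules of Section~\ref{sec:setup}. On a tensor product, $G$ acts diagonally and $V_h\otimes W_k$ has degree $hk$. The unit is $\C$, in degree $1$ and with trivial action. The braiding is the unitary module map
\[
  c_{V,W}:V\otimes W\to W\otimes V,\qquad w\otimes w'\mapsto u_hw'\otimes w\quad(w\in V_h,\ w'\in W).
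\]

The dual $\bar V$ of a finite dimensional module is the conjugate Hilbert space, with $u_g\bar w=\overline{u_gw}$, and with $\bar w$ of degree $h^{-1}$ for $w\in V_h$. For an orthonormal basis $(w_i)$ of homogeneous vectors, $r=\sum_iw_i\otimes\bar w_i$ and $r'=\sum_i\bar w_i\otimes w_i$ are invariant. Regarded as module maps out of $\C$, they satisfy
\begin{equation}\label{eq:zigzag}
  (\1_V\otimes r'^*)(r\otimes\1_V)=\1_V,\qquad(r'^*\otimes\1_{\bar V})(\1_{\bar V}\otimes r)=\1_{\bar V}.
\end{equation}
For any module $N$, possibly infinite dimensional, the usual identification of $N\otimes\bar V$ with the linear maps $V\to N$ takes $(N\otimes\bar V)^{\inv}$ onto the space $\Hom(V,N)$ of module maps.

\begin{thebibliography}{BHNV25}

\bibitem[BHNV25]{BHNV} A.~Bols, M.~Hamdan, P.~Naaijkens and S.~Vadnerkar, \emph{The category of anyon sectors for non-abelian quantum double models}, arXiv:2503.15611.

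\bibitem[BK25]{BK1} A.~Bols and B.~Kj\ae r, \emph{Sector theory of Levin-Wen models I: Classification of anyon sectors}, arXiv:2511.21521.

\bibitem[BK26]{BK2} A.~Bols and B.~Kj\ae r, \emph{Sector theory of Levin-Wen models II: Fusion and braiding}, arXiv:2603.01936.

\bibitem[BV25]{BV25} A.~Bols and S.~Vadnerkar, \emph{Classification of the anyon sectors of Kitaev's quantum double model}, Commun. Math. Phys. (2025), arXiv:2310.19661.

\bibitem[CNN18]{CNN18} M.~Cha, P.~Naaijkens and B.~Nachtergaele, \emph{The complete set of infinite volume ground states for Kitaev's abelian quantum double models}, Commun. Math. Phys. \textbf{357} (2018), 125--157.

\bibitem[Cui+20]{Cui20} S.~X.~Cui et al., \emph{Kitaev's quantum double model as an error correcting code}, Quantum \textbf{4} (2020), 331.

\bibitem[FN15]{FN15} L.~Fiedler and P.~Naaijkens, \emph{Haag duality for Kitaev's quantum double model for abelian groups}, Rev. Math. Phys. \textbf{27} (2015), 1550021.

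\bibitem[Kit03]{Kit03} A.~Yu.~Kitaev, \emph{Fault-tolerant quantum computation by anyons}, Ann. Phys. \textbf{303} (2003), 2--30.

\bibitem[KO26]{KO26} K.~Kato and Y.~Ogata, \emph{From entanglement bootstrap to DHR theory}, arXiv:2610.38821.

\bibitem[Naa11]{Naa11} P.~Naaijkens, \emph{Localized endomorphisms in Kitaev's toric code on the plane}, Rev. Math. Phys. \textbf{23} (2011), 347--373.

\bibitem[Naa15]{Naa15} P.~Naaijkens, \emph{Kitaev's quantum double model from a local quantum physics point of view}, Advances in Algebraic Quantum Field Theory, Springer, 2015, 365--395.

\bibitem[Oga22]{Oga22} Y.~Ogata, \emph{A derivation of braided $\rm C^*$-tensor categories from gapped ground states satisfying the approximate Haag duality}, J. Math. Phys. \textbf{63} (2022), 011902.

\bibitem[OPR25]{OPR25} Y.~Ogata, D.~P\'erez-Garc\'ia and A.~Ruiz-de-Alarc\'on, \emph{Haag duality for 2D quantum spin systems}, arXiv:2509.23734.

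\bibitem[SV93]{SV93} K.~Szlach\'anyi and P.~Vecserny\'es, \emph{Quantum symmetry and braid group statistics in $G$-spin models}, Commun. Math. Phys. \textbf{156} (1993), 127--168.

\bibitem[Tak79]{Tak79} M.~Takesaki, \emph{Theory of Operator Algebras I}, Springer, 1979.

\end{thebibliography}

\end{document}
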